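# The sharp moment threshold for uniqueness of positive harmonic functions of random walks in convex cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a centred lattice random walk with identity covariance, killed on leaving a convex cone of exponent $p$. We prove that it has at most one positive harmonic function, up to a constant factor. No further moment is needed if $p<3$, a logarithmic factor suffices if $p=3$, and a moment of order $p-1$ suffices if $p>3$. The last condition is optimal in every convex cone with $p>3$. In particular, finite variance does not imply uniqueness.

## 1. Introduction

Let $d\ge2$ and let $K\subsetneq\mathbb R^d$ be a nonempty open convex cone. Let $u$ be the positive solution of $\Delta u=0$ in $K$ that vanishes on $\partial K$. It is homogeneous of some degree $p\ge1$, the *exponent* of $K$. Let $q\in[1,p]$ be the supremum of the exponents of the tangent cones
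$$K_\sigma=\{v:\sigma+tv\in K\text{ for some }t>0\},\qquad \sigma\in\partial K,\ |\sigma|=1.$$

Let $(S_n)$ be a random walk whose step $X$ has law $\mu$, **mean zero and identity covariance**. Assume that the support of $\mu$ generates a lattice $\Lambda$. Put $\Gamma=K\cap\Lambda$ and $\tau=\inf\{n:S_n\notin K\}$. Functions on $\Gamma$ or $K$ are extended by zero.

Write $Pv(x)=\mathbf Ev(x+X)$ for $x\in\Gamma$, and $G=\sum_{n\ge0}P^n$. A function $v$ is *harmonic* if $P|v|<\infty$ and $Pv=v$. A *path* has its steps in the support of $\mu$. The closed ball of radius $r$ about $0$ is $B_r$.

Throughout we assume the irreducibility hypothesis (H5) of [7]:

**(A)** There is $R$ such that every $y\in\Gamma$ with $|y|\ge R$ is the endpoint of a path in $K\cap(y+B_R)$ that starts in $y+K$.

### Previous results

*Existence.* Denisov and Wachtel [4, 5] constructed a nonzero harmonic function $V\ge0$. They assume $\mathbf E|X|^p<\infty$ if $p>2$, and $\mathbf E|X|^{2+\varepsilon}<\infty$ if $p\le2$. For sufficiently regular cones, they weakened the latter condition to $\mathbf E|X|^2\log(1+|X|)<\infty$ in [6].

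*Uniqueness.* Bouaziz, Mustapha and Sifi [3] and Mustapha and Sifi [10] treat elliptic walks with bounded steps. Ignatiouk-Robert [9] proves uniqueness when $\mathbf E\tau=\infty$, under a communication condition. With finite variance, this covers the cones with $p<2$ and some walks with $p=2$.

For general convex cones, the best result I know is that of Duraj, Raschel, Tarrago and Wachtel [7, Theorem 4]. They prove convergence of the Martin kernel, and deduce uniqueness, if
$$\mathbf E|X|^s<\infty\quad\text{for some } s>p+q+d-2+(2-p)^+ .$$
For $C^2$ cones they allow equality, or instead a pointwise bound $\mu(x)=o(|x|^{-d-\max(p,2)})$. Their moment condition is essentially optimal for their Green function asymptotics when $p\ge2$. We show that uniqueness needs much less.

### New results

**Theorem 1.** *Assume (A) and*
$$\begin{cases}\text{nothing further}&\text{if }p<3,\\ \mathbf E|X|^2\log(1+|X|)<\infty&\text{if }p=3,\\ \mathbf E|X|^{p-1}<\infty&\text{if }p>3.\end{cases}\tag{M}$$
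*Then any two nonnegative harmonic functions are linearly dependent.*

So the minimal Martin boundary has at most one point. Under (A), the function $V$ is unique in every convex cone in which [4, 5, 6] construct it. In the quadrant, the required order of moment drops from $3$ to $2$. In the orthant of dimension $d\ge4$, it drops from more than $3d-3$ to $d-1$.

**Theorem 2.** *Let $K$ be any open convex cone with $p>3$, and let $\omega:[0,\infty)\to[1,\infty)$ tend to infinity. There is a strongly aperiodic walk on $\mathbb Z^d$, with mean zero and identity covariance, such that:*

- *it satisfies (A) and is irreducible in $\Gamma$;*
- *$\mathbf E\big[|X|^{p-1}/\omega(|X|)\big]<\infty$;*
- *it has two non-proportional strictly positive harmonic functions.*

Theorem 1 also removes the term $(2-p)^+$ from the Martin kernel theorem of [7].

**Theorem 3.** *Assume (A) and $\mathbf E|X|^s<\infty$ for some $s>p+q+d-2$. If $V(x_0)>0$, then $G(x,y)/G(x_0,y)\to V(x)/V(x_0)$ as $|y|\to\infty$ in $\Gamma$.*

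Theorem 3 goes beyond [7] only for $p<2$. I do not know whether the logarithm in (M) can be removed when $p=3$.

The proof of Theorem 1 does not use Green function asymptotics. It starts from a monotonicity property discovered by Ignatiouk-Robert, from which we derive Harnack inequalities. We then follow the projection of a harmonic function on $u$ from scale to scale. The conclusion comes from a compactness argument of a kind familiar in elliptic homogenization [1].

## 2. Exit times and monotonicity

Replacing $\mu$ by its lazy version and dilating $\Lambda$ by $\sqrt2$ does not affect harmonic functions or Martin kernels. We may therefore assume strong aperiodicity, so the local central limit theorem applies [11, P7.9].

Put $\delta(x)=\operatorname{dist}(x,\mathbb R^d\setminus K)$. This function is 1-Lipschitz, and it is concave and superadditive on $K$. For each $x\in K$ there is a unit vector $\mathbf n$ with $K\subset\{y:y\cdot\mathbf n>0\}$ and $x\cdot\mathbf n=\delta(x)$. Comparison with a harmonic function in a half-ball, followed by interior estimates, gives the standard bounds
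$$|\nabla^k u(x)|\le C|x|^{p-1}\delta(x)^{1-k},\qquad x\in K,\ 0\le k\le3.\tag{1}$$

Some finite subset of the support generates $\Lambda$ as a group and has $0$ in the interior of its convex hull. It therefore generates $\Lambda$ as a semigroup. By following line segments, we find $D_0\ge1$ such that any two points of the semigroup
$$\Gamma_0=\{x\in\Lambda:\delta(x)\ge D_0\}$$
are joined by a path in $K$. Fix $e\in\Lambda$ with $\delta(e)\ge D_0+1$. Then
$$ke-y\in\Gamma_0\qquad\text{for integers }k\ge1\text{ and }y\in\Lambda\cap B_k.\tag{2}$$

**Lemma 4.** *For $x\in\Gamma$ and $k\ge1$, $\ \mathbf E_x[\tau\wedge k]\le C(1+\delta(x))\sqrt k$.*

*Proof.* Take $\mathbf n$ as above and put
$$Y_j=\mathbf n\cdot(S_j-S_0),\qquad \tau^t=\inf\{j:Y_j\le-t\},\qquad W(t)=\mathbf E[\tau^t\wedge k].$$
By compactness, there is $c>0$ independent of $\mathbf n$ with $\mathbf P(Y_1\ge2c)\ge c$. By time reversal, the $j$-th increment of the running maximum of $Y$ has the law of $(\min_{1\le i\le j}Y_i)^+$. Doob's inequality then gives
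$$2\sqrt k\ge\mathbf E\max_{0\le j\le k}Y_j\ge c^2\sum_{j=1}^k\mathbf P(\tau^c>j-1)=c^2W(c).$$
The function $W$ is nondecreasing, and it is subadditive by the strong Markov property. Since $\tau\le\tau^{\delta(x)}$, the lemma follows. ∎

In particular $\tau<\infty$ almost surely, $G$ is finite, and $P^ng\to0$ for bounded $g$.

**Lemma 5.** *For each $a\in\Gamma_0$ there is $\varepsilon_a>0$ such that $\sup_nP^n(y+a,y)>\varepsilon_a$ for all but finitely many $y\in\Gamma$.*

*Proof.* Apply (A) a fixed number $k$ of times, and erase the loops in each piece. For large $|y|$ this gives a path in $K$ from $y+a'$ to $y$, where $a'$ is a sum of $k$ elements of $\Gamma\cap B_R$. For $k$ large enough, $a'\in\Gamma_0$. Prepend the translate by $y$ of a fixed path in $K$ from $a$ to $a'$. Up to translation, only finitely many paths occur. ∎

The next identity is due to Ignatiouk-Robert [9, Theorem 1], under a different communication hypothesis. So is the Choquet–Deny idea of its proof. We give a proof under (A).

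**Proposition 6.** *If $h\ge0$ is harmonic, then*
$$h(x+a)=h(x)+\mathbf E_xh(S_\tau+a),\qquad x\in\Gamma,\ a\in\Gamma_0.\tag{3}$$
*In particular, $h$ is* monotone*: $h(x+a)\ge h(x)$ for $x\in\Lambda$ and $a\in\Gamma_0$. If $h(e)=0$, then $h=0$.*

*Proof.* Every nonnegative harmonic function of a transient countable chain is a mixture of minimal ones [8]. So we may assume that $h$ is minimal.

For superharmonic $g\ge0$, let $Hg=\lim P^ng$ be its harmonic part. The function $\theta_ag=g(\cdot+a)|_\Gamma$ is superharmonic. By Lemma 5, $\theta_ag\le g/\varepsilon_a$ off a finite set. Hence
$$H\theta_ag\le Hg/\varepsilon_a.\tag{4}$$
Minimality gives $H\theta_ah=c(a)h$ for a constant $c(a)$. Applying (4) to $g=\theta_{a'}h-c(a')h$, for which $Hg=0$, gives $c(a+a')=c(a)c(a')$.

We check that $c(a)>0$. For $y$ outside a finite set, Lemma 5 gives
$$G(x+a,y)\ge\varepsilon_aG(x+a,y+a)\ge\varepsilon_aG(x,y).$$
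The bounded superharmonic function $h\wedge n$ equals $G\nu_n$, where $\nu_n=(I-P)(h\wedge n)\ge0$ tends to zero pointwise. Sum the last display against $\nu_n$ and let $n\to\infty$. This gives $\theta_ah\ge\varepsilon_ah$, so $c(a)\ge\varepsilon_a$.

Since $\Gamma_0-\Gamma_0=\Lambda$, we have $c(a)=\exp(\lambda\cdot a)$ for some $\lambda\in\mathbb R^d$. Given a finite set $F\subset\Lambda$, choose $a\in\Gamma_0$ with $a+F\subset\Gamma_0$. Then $\theta_ah\ge\sum_{z\in F}\mu(z)\theta_{a+z}h$. Applying $H$ and letting $F\uparrow\Lambda$ yields $\mathbf E\exp(\lambda\cdot X)\le1$. By the strict Jensen inequality, $\lambda=0$. Thus $H\theta_ah=h$.

Finally, optional stopping gives
$$h(x+a)=P^n\theta_ah(x)+\mathbf E_x[h(S_\tau+a);\tau\le n].$$
Letting $n\to\infty$ proves (3). If $h(e)=0$, then $h$ vanishes on $\Gamma_0$, and hence everywhere by monotonicity. ∎

## 3. Boundary and Harnack estimates

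For a harmonic function $v$ and $r\ge1$, define the following maxima over $x\in\Gamma\cap B_r$ (zero if this set is empty):
$$m_v(r)=\max|v(x)|,\qquad \ell_v(r)=\max\frac{|v(x)|}{1+\delta(x)},\qquad f_v(r)=\max\mathbf E\big[|v(x+X)|;|X|>r\big].$$

**Lemma 7.** *For harmonic $v$ and $x\in\Gamma\cap B_r$,*
$$|v(x)|\le C\min\{\mathbf E_x\tau,\ r(1+\delta(x))\}\,\big(r^{-2}m_v(4r)+f_v(2r)\big).\tag{5}$$
*In particular,*
$$r\ell_v(r)\le C\big(m_v(4r)+r^2f_v(2r)\big).\tag{6}$$

*Proof.* Let $\zeta\le\tau$ be the exit time from $K\cap B_{2r}$. Then $v(x)=\mathbf E_xv(S_\zeta)$. Exits by a step longer than $2r$ contribute at most $f_v(2r)\mathbf E_x\zeta$. By Wald's identity, the other exits contribute at most
$$m_v(4r)\,\mathbf P_x(|S_\zeta|>2r)\le d\,r^{-2}m_v(4r)\,\mathbf E_x\zeta.$$

By Lemma 4, there is $k\asymp r^2$ with $\mathbf P_y(\tau>k)\le\frac12$ for all $y\in\Gamma\cap B_{2r}$. Hence $\mathbf E_y\zeta\le2k$ for these $y$, and
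$$\mathbf E_x\zeta\le\mathbf E_x[\tau\wedge k]+2k\mathbf P_x(\tau>k)\le3\mathbf E_x[\tau\wedge k]\le Cr(1+\delta(x)).\qquad∎$$

**Lemma 8.** *There are $A,C,r_0$ such that, for all harmonic $h\ge0$ and all $r\ge r_0$:*

*(a) $h(y')\le Ch(y)$ whenever $|y'-y|\le r$ and $\delta(y)\ge Ar$;*

*(b) $m_h(2r)\le Cm_h(r)$, and $h(y)\ge m_h(r)$ whenever $\delta(y)\ge r+D_0$;*

*(c) $r^2f_h(r)\le Cm_h(r)$ and $r\ell_h(r)\asymp m_h(r)$.*

*Proof.* Put $k=\lceil r\rceil$.

(a) By the central limit theorem, $\mathbf P_y(S_{k^2}-y\in ke+K)\ge2c>0$ for large $r$. On this event, $h(S_{k^2})\ge h(y')$ by (2) and monotonicity. For large $A$, Kolmogorov's inequality gives $\mathbf P_y(\tau\le k^2)\le c$. Thus $h(y)\ge ch(y')$.

(b) The second assertion is monotonicity. Also, $m_h(j)\le h(je)\le m_h(j|e|)$ for integers $j\ge1$. By (a), $h((j+i)e)\le Ch(je)$ for large $j$ and $0\le i\le j/(A|e|)$. A bounded number of such steps leads from $j=\lfloor r/|e|\rfloor$ to $\lceil2r\rceil$.

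(c) Let $\zeta$ be the exit time from the ball $2ke+B_{r/2}$. If $y$ is a lattice point of this ball and $x\in\Gamma\cap B_r$, then $y-x\in\Gamma_0$. By monotonicity,
$$\mathbf E[h(y+X);|X|>r]\ge f_h(r).$$
Every step longer than $r$ leaves the ball. Therefore
$$h(2ke)=\mathbf E_{2ke}h(S_\zeta)\ge f_h(r)\,\mathbf E_{2ke}\zeta\ge cr^2f_h(r),$$
where the last bound follows from Kolmogorov's inequality. Now use (b), (6) and the trivial bound $m_h(r)\le(1+r)\ell_h(r)$. ∎

## 4. The projection on $u$

Put
$$\gamma(t)=\mathbf E\big[|X|^2\min(1,|X|/t)\big],\qquad\gamma(0)=d,\qquad \bar\gamma(r)=\frac1r\sum_{0\le k\le2r}\gamma(k).$$
Then $\bar\gamma(r)\to0$, and
$$\sum_{j\ge0}\bar\gamma(2^j)\le C\sum_{k\ge0}\frac{\gamma(k)}{k+1}\le C\,\mathbf E|X|^2\log(2+|X|).\tag{7}$$

We use a Taylor estimate similar to one in [6]. Suppose $F$ is $L$-Lipschitz on $\mathbb R^d$, and $t|\nabla^2F|+t^2|\nabla^3F|\le L$ on $x+B_t$. The remainder of the second-order expansion of $F(x+z)$ is then at most $CLt^{-1}|z|^2\min(1,|z|/t)$ for every $z$. Hence
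$$\big|\mathbf EF(x\pm X)-F(x)-\tfrac12\Delta F(x)\big|\le CL\,\gamma(t)/t.\tag{8}$$

We also use duality. Let $v$ be harmonic and let $F$ vanish outside $K\cap B_r$. Rearranging $\sum_xF(x)(Pv-v)(x)=0$ gives
$$\sum_{y\in\Gamma\cap B_{2r}}v(y)\big(\mathbf EF(y-X)-F(y)\big)=-\sum_{x\in\Gamma}F(x)\,\mathbf E\big[v(x+X);|x+X|>2r\big].\tag{9}$$
The right side has modulus at most $f_v(r)\sum_x|F(x)|$.

Fix a nonzero smooth function $\phi\ge0$ with compact support in $(0,\frac12)$. Put $M=2p+d$ and
$$\kappa_v(r)=r^{-M}\sum_{x\in\Gamma}v(x)u(x)\phi(|x|/r).$$
After increasing $r_0$, Lemma 8 gives, for harmonic $h\ge0$ and $r\ge r_0$,
$$\kappa_h(r)\asymp r^{-p}m_h(r)\asymp r^{1-p}\ell_h(r)\asymp\kappa_h(2r).\tag{10}$$

**Lemma 9.** *For harmonic $v$ and $r\ge r_0$,*
$$\kappa_v(2r)-\kappa_v(r)=-J+O\big(\bar\gamma(r)\,r^{1-p}\ell_v(2r)\big),$$
*where $|J|\le Cr^{2-p}f_v(r)$, and $J\ge0$ if $v\ge0$.*

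*Proof.* Define
$$\chi(t)=\int_t^\infty s^{1-M}\int_{s/2}^s y^{M-1}\phi(y)\,dy\,ds.$$
This function is smooth, nonnegative, constant near $0$, and zero on $[1,\infty)$. It satisfies
$$\chi''(t)+(M-1)\chi'(t)/t=2^{-M}\phi(t/2)-\phi(t).$$
Let $F(x)=r^{2-M}u(x)\chi(|x|/r)$. Since $u$ is harmonic and homogeneous of degree $p$,
$$\sum_{y\in\Gamma}v(y)\Delta F(y)=\kappa_v(2r)-\kappa_v(r).$$
Define $J$ so that the right side of (9) equals $-J/2$. Since $F\ge0$ and $\sum F\le Cr^{2-p}$, it has the stated properties.

By (1), estimate (8) applies at $y\in K$ with $L=Cr^{1-p-d}$ and $t=\delta(y)/2$. For $\delta(y)\ge1$ it gives
$$(1+\delta(y))\big|\mathbf EF(y-X)-F(y)-\tfrac12\Delta F(y)\big|\le Cr^{1-p-d}\gamma(\lfloor\delta(y)\rfloor).$$
For $\delta(y)<1$ the same bound holds, because $F$ is $L$-Lipschitz and $|\Delta F|\le Cr^{-p-d}$.

Since $\delta(y+e)\ge\delta(y)+1$ on $K$, each coset of $\mathbb Ze$ contains at most one $y\in\Gamma$ with a given value of $\lfloor\delta(y)\rfloor$. Only $O(r^{d-1})$ cosets meet $B_{2r}$. Summing over $y$, with $|v(y)|\le(1+\delta(y))\ell_v(2r)$, gives the error term. ∎

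For $h\ge0$, Lemma 9 and (10) give $\kappa_h(2r)\le(1+C\bar\gamma(r))\kappa_h(r)$. Consequently
$$\ell_h(r)=O(r^{\alpha-1})\tag{11}$$
for every $\alpha>p$. By (7), this also holds for $\alpha=p$ if $\mathbf E|X|^2\log(1+|X|)<\infty$.

## 5. Proof of Theorem 1

### 5.1 The case $\mathbf E_e\tau=\infty$

This case is essentially the theorem of [9]. We include a proof under (A).

Let $\varphi_k(x)=\mathbf E_x[\tau\wedge k]$ and $W_k=\varphi_k/\varphi_k(e)$. Then
$$0\le W_k-PW_k\le1/\varphi_k(e)\to0.\tag{12}$$
Let $h\ge0$ be harmonic with $h(e)>1$. Put $\psi=W_k-h$ and $\Psi=\sup_\Lambda\psi\in[0,\infty)$.

For $a\in\Gamma_0$, the strong Markov property gives $\varphi_k(e+a)\le\varphi_k(e)+\mathbf E_e\varphi_k(S_\tau+a)$. Together with (3), this yields
$$\psi\le\Psi+1-h(e)\quad\text{on }e+\Gamma_0.$$
On the rest of $\Gamma$ we have $\delta\le D_0+|e|$. By Lemma 4, there is a fixed $j$ with $\mathbf P_x(\tau>j)\le\frac12$ at all these points. There, (12) gives
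$$\psi\le P^j\psi+j/\varphi_k(e)\le\Psi/2+j/\varphi_k(e).$$
Since $h(e)>1$, the two bounds force $\Psi\le2j/\varphi_k(e)$, which tends to $0$.

By (12) and dominated convergence, a subsequence of $(W_k)$ converges to a harmonic function $W$ with $W(e)=1$. The bound on $\Psi$ shows that $W\le h/h(e)$ for every nonzero harmonic $h\ge0$. The difference $h/h(e)-W$ vanishes at $e$, so it is zero by Proposition 6.

### 5.2 Harmonic functions with zero projection

Let $p=p_1<p_2\le\cdots$ be the positive degrees of homogeneity associated with the Dirichlet eigenvalues of $K\cap\mathbb S^{d-1}$. Fix an exponent $\alpha$ as follows:

- if $p<2$, take $p<\alpha<\min(p_2,2)$;
- if $2\le p<3$, take $p<\alpha<\min(p_2,3)$;
- if $p\ge3$, take $\alpha=p$.

Fix a harmonic $h\ge0$ and put $T(r)=\mathbf E[h(e+X);|X|>r]$. Since $Ph(e)<\infty$, we have $T(r)\downarrow0$. Define
$$\Theta(r)=\begin{cases}0,&p<2,\\ r^{2-\alpha}T(r),&p\ge2,\end{cases}\qquad b(r)=\begin{cases}\mathbf E[|X|^2;|X|>r],&p\le3,\\ r^{3-p},&p>3.\end{cases}$$
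Both functions are nonincreasing and tend to zero. If $p\ge3$, then (M) gives $\sum_jb(2^j)<\infty$.

Call the powers of two *dyadic*. For dyadic $n$ and harmonic $v$ with $|v|\le h$, put
$$N=N(v,n)=\sup\{r^{1-\alpha}\ell_v(r):r\ge n\text{ dyadic}\}.$$
This is finite by (11).

**Lemma 10.** *For large $n$ and all $r\ge n$, $\ r^{2-\alpha}f_v(r)\le C\Theta(r)+Cb(r)N$.*

*Proof.* Let $|x|\le r<|z|$. If $p<2$, then $|v(x+z)|\le CN|z|^\alpha$. Since $\alpha<2$, we have $r^{2-\alpha}\mathbf E[|X|^\alpha;|X|>r]\le b(r)$, which proves this case.

Let $p\ge2$. If $\delta(e+z)\ge2Ar$, then Lemma 8(a) gives $|v(x+z)|\le h(x+z)\le Ch(e+z)$. Otherwise $\delta(x+z)\le Cr$, so $|v(x+z)|\le CNr|z|^{\alpha-1}$. Hence
$$f_v(r)\le CT(r)+CNr\,\mathbf E\big[|X|^{\alpha-1};|X|>r\big].$$
To conclude, use $\alpha\le3$ if $p\le3$, and use $\mathbf E|X|^{p-1}<\infty$ if $p>3$. ∎

This lemma explains the exponent $p-1$. Long jumps into the interior are controlled by $Ph(e)<\infty$. A moment is needed only for jumps that land near the boundary, where we gain one power of $|z|$.

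**Proposition 11.** *There are $C,n_0$ with the following property. If $n\ge n_0$ is dyadic, $v$ is harmonic, $|v|\le h$ and $\kappa_v(n)=0$, then $N(v,n)\le C\Theta(n)$.*

*Proof.* Suppose not. Then there are such $v_j$ and $n_j\to\infty$ for which $N_j=N(v_j,n_j)>0$ and $\Theta(n_j)=o(N_j)$. Choose a dyadic $R_j\ge n_j$ with $R_j^{1-\alpha}\ell_{v_j}(R_j)\ge N_j/2$, and put
$$w_j=v_j/(N_jR_j^\alpha).$$

*Step 1: estimates for $w_j$.* The definition of $N_j$ and Lemma 10 give
$$|w_j(x)|\le C\,\frac{1+\delta(x)}{R_j}\Big(1+\frac{|x|}{R_j}\Big)^{\alpha-1},\tag{13}$$
$$R_j^2f_{w_j}(LR_j)\to0\quad\text{for each fixed }L\ge1.\tag{14}$$
Since $R_j\ell_{w_j}(R_j)\ge\frac12$, estimates (6) and (14) provide, for large $j$, points $x_j\in\Gamma\cap B_{4R_j}$ with
$$|w_j(x_j)|\ge c>0.\tag{15}$$
By (13), $\delta(x_j)\ge c'R_j$.

For $r\ge n_j$, Lemmas 9 and 10 give
$$|\kappa_{v_j}(2r)-\kappa_{v_j}(r)|\le Cr^{\alpha-p}\big(\Theta(r)+(b(r)+\bar\gamma(r))N_j\big).$$
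Sum this over dyadic $r\in[n_j,R_j)$, and recall that $\kappa_{v_j}(n_j)=0$.

- If $p<3$, the bracket is uniformly $o(N_j)$, and the factors $r^{\alpha-p}$ increase geometrically.
- If $p\ge3$, then $\alpha=p$ and $\Theta(2r)\le\Theta(r)/2$. Moreover, $b+\bar\gamma$ is summable over dyadic $r$.

In both cases
$$R_j^p\,\kappa_{w_j}(R_j)\to0.\tag{16}$$

*Step 2: the weak limit is zero.* By (13), we may pass to a subsequence along which $x_j/R_j$ converges and
$$R_j^{-d}\sum_xw_j(x)F(x/R_j)\to\int wF\qquad\text{for all }F\in C_c(\mathbb R^d),$$
where $|w(\xi)|\le C\delta(\xi)(1+|\xi|)^{\alpha-1}$.

Let $F\in C_c^\infty(K)$. Apply (9) to $w_j$ and $F(\cdot/R_j)$, and multiply by $R_j^{2-d}$. The right side tends to zero by (14). The left side tends to $\frac12\int w\Delta F$, by (8) with $t=R_j$. By Weyl's lemma, $\Delta w=0$ in $K$.

The bound on $w$ and interior gradient estimates show that $w$ is Lipschitz on bounded sets and vanishes on $\partial K$. Expand $w$ on spheres in Dirichlet eigenfunctions. The $i$-th coefficient solves Euler's equation and is bounded near $0$, so it equals $c_i|\xi|^{p_i}$. As $\alpha<p_2$, only the first term remains, and $w$ is a multiple of $u$.

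By (16), $\int w(\xi)u(\xi)\phi(|\xi|)\,d\xi=0$. Hence $w=0$.

*Step 3: contradiction with (15).* Fix $t\in(0,1)$ and put $k=\lfloor tR_j^2\rfloor$. Start the walk at $x_j$, and let $\zeta$ be its exit time from $K\cap B_{8R_j}$. Kolmogorov's inequality gives $\mathbf P(\zeta\le k)\le Ct$. Hence
$$\mathbf E\big[|w_j(S_\zeta)|;\zeta\le k\big]\le Ct\,m_{w_j}(16R_j)+kf_{w_j}(8R_j)\le Ct+o(1).$$
Let $\beta$ be a continuous cutoff, equal to $1$ on $B_8$ and supported in $B_{16}$. From $w_j(x_j)=\mathbf Ew_j(S_{k\wedge\zeta})$ we obtain
$$|w_j(x_j)|\le\big|\mathbf E[w_j(S_k)\beta(S_k/R_j)]\big|+Ct+o(1).$$
By the local central limit theorem, $R_j^d\,\mathbf P(S_k=y)$ differs from a fixed Gaussian function of $y/R_j$ by $o(1)$, uniformly in $y$. So the expectation tends to zero by Step 2. Thus $c\le Ct$ with $C$ independent of $t$, which is false for small $t$. ∎

### 5.3 The case $\mathbf E_e\tau<\infty$

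Here $\mathbf E_x\tau\le\mathbf E_{x+e}\tau<\infty$ for every $x\in\Gamma$, because $x+e$ can be reached from $e$.

Let $h_1,h_2\ge0$ be harmonic, and put $h=h_1+h_2$. For each dyadic $n$, choose $(s_n,t_n)$ on the unit circle so that $v_n=s_nh_1+t_nh_2$ satisfies $\kappa_{v_n}(n)=0$. Proposition 11 and Lemma 10 give
$$n^{-2}m_{v_n}(4n)+f_{v_n}(2n)\le Cn^{\alpha-2}\Theta(n)\le CT(n).$$
By (5), for each fixed $x$,
$$|v_n(x)|\le CT(n)\,\mathbf E_x\tau\to0.$$
Any limit point $(s,t)$ of $(s_n,t_n)$ is nonzero and satisfies $sh_1+th_2=0$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

We add rare long jumps one at a time, in the spirit of Williamson's examples [12] (see also [7, Section 5]). Our jump vectors lie just outside $K$. We arrange that the harmonic function at stage $k+2$ is close to the one at stage $k$, while the first two are different.

### 6.1 A class of laws

Let $Q=\{-1,0,1\}^d$. A polynomial of degree at most two is determined by its values on $Q$. So for each $z\in\mathbb Z^d\setminus\{0\}$ there is a signed measure $\nu_z$ on $Q$, of total variation at most $C_*|z|^2$, such that
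$$\pi_z=\mathbf 1_{\{z\}}-\nu_z$$
annihilates all such polynomials. Adding a multiple of $\pi_z$ to a law preserves its mass, mean and covariance.

Choose $D_0$ and $e$ as in Section 2, using nearest-neighbour paths. Start from the law with independent $\mathrm{Bin}(4,\frac12)-2$ coordinates, and add a small positive multiple of $\pi_e+\pi_{-e}$. This gives a law $\mu_0$ that charges every point of $Q\cup\{\pm e\}$.

Fix $0<\eta<\min(1,p-3)$. Let $\mathcal M$ be the class of finitely supported laws $\mu$ on $\mathbb Z^d$ with mean zero and identity covariance such that
$$\mu>\mu_0/2\text{ on }\operatorname{supp}\mu_0,\qquad\sum_z|z|^{2+\eta}\mu(z)<1+\sum_z|z|^{2+\eta}\mu_0(z).$$
Thanks to the steps $\pm e$, each $\mu\in\mathcal M$ satisfies (A) and is irreducible in $\Gamma$.

Since the support is finite, any limit of Martin kernels at infinity is harmonic. Together with Theorem 1, this shows that $\mu$ has exactly one positive harmonic function $V_\mu$ with $V_\mu(e)=1$. Paths made of steps of $\mu_0$ give a finite function $\bar g$ with $V_\mu\le\bar g$ for all $\mu\in\mathcal M$.

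The constants in Lemmas 4 and 7–9 and in (10), including $r_0$, are uniform over $\mathcal M$. Indeed, the law enters them only through $D_0$, $e$, the constant $c$ in Lemma 4, and the central limit theorem in Lemma 8(a). The last is uniform by Lyapunov's condition. Also, uniformly over $\mathcal M$,
$$\gamma(t)\le Ct^{-\eta},\qquad\bar\gamma(r)\le Cr^{-\eta}.$$

Choose an open unit ball in $K$ that touches $\partial K$, say at $\xi$. Write its centre as $\xi+\mathbf n$. Then $K\subset\{x:x\cdot\mathbf n>0\}$ and $\xi\cdot\mathbf n=0$. Moreover $\xi\ne0$, since $K$ is not a half-space.

The next lemma is a discrete version of Hopf's boundary lemma.

**Lemma 12.** *There are $c,C>0$ such that, for all large $\rho$, some lattice point $y$ with $|y-\rho\xi|\le C$ satisfies $V_\mu(y)\ge c\,m_{V_\mu}(\rho)/\rho$ for all $\mu\in\mathcal M$.*

*Proof.* Put $t(x)=\rho-|x-\rho(\xi+\mathbf n)|$, so that $\delta\ge t$. Let $L=5d$ and
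$$\psi(t)=t-t^{1-\eta/2}+Lt^2/\rho\qquad(1\le t\le2\rho/L).$$
On this interval, $\eta/2\le\psi'\le5$. Extend $\psi$ continuously by constants, and put $F(x)=\psi(t(x))$.

If $2\le t=t(x)\le\rho/L$, then
$$\Delta F(x)\ge\psi''(t)-10(d-1)/\rho\ge ct^{-1-\eta/2}.$$
Estimate (8), applied on $x+B_{t/2}$, has error at most $Ct^{-1-\eta}$. So there is a constant $t_1$ such that $\mathbf EF(x+X)\ge F(x)$ on the shell $\{t_1\le t(x)\le\rho/L\}\subset K$.

Let $y$ be a lattice point within $\sqrt d$ of $\rho\xi+(t_1+1+\sqrt d)\mathbf n$. Let $\zeta$ be the exit time from the shell. Optional stopping gives
$$\psi(t_1)+\eta/2\le F(y)\le\psi(t_1)+C\rho\,\mathbf P_y\big(t(S_\zeta)>\rho/L\big).$$
So the last event has probability at least $c/\rho$. On this event, $V_\mu(S_\zeta)\ge c\,m_{V_\mu}(\rho)$ by Lemma 8(b). ∎

### 6.2 Adding one jump

For $D\ge1$ and large $\rho$, let $z$ be a lattice point within $\sqrt d$ of $\rho\xi-(D+\sqrt d)\mathbf n$. Then $z\cdot\mathbf n\le-D$, and so
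$$x+z\notin K\ \text{ for }|x|\le D,\qquad\delta(x+z)\le|x|\ \text{ for all }x.\tag{17}$$
Put
$$\lambda=\min\big(\log\rho,\sqrt{\omega(|z|)}\big),\qquad\varepsilon=\lambda\rho^{1-p},\qquad\mu^{\rho,D}=\mu+\varepsilon\pi_z.$$
As $\rho\to\infty$ with $D$ fixed,
$$\lambda\to\infty,\qquad\varepsilon|z|^{2+\eta}\to0,\qquad\varepsilon|z|^{p-1}/\omega(|z|)\to0.$$
In particular, if $\mu\in\mathcal M$, then $\mu^{\rho,D}\in\mathcal M$ for large $\rho$.

**Lemma 13.** *For each $D$ there is $C_D>0$, independent of $\mu$ and $r$, with the following property. If $r\ge r_0$ and $\mu\in\mathcal M$ is supported in $B_r$, then*
$$\limsup_{\rho\to\infty}\ \ell_{V_{\mu^{\rho,D}}}(r)\le C_Dr^2.$$

*Proof.* Write $h=V_{\mu^{\rho,D}}$, and take $y$ from Lemma 12. We have $|y-z|\le j$ for an integer $j$ depending only on $D$. By (2) and monotonicity,
$$\bar g(je)\ge h(je)\ge\varepsilon h(je+z)\ge\varepsilon h(y)\ge c\,\varepsilon\,m_h(\rho)/\rho.$$
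For large $\rho$, Lemma 8 and (10) now give
$$\ell_h(\rho+|z|)\le C_D/\varepsilon,\qquad\kappa_h(s)\le C_D/\lambda\quad(\rho\le s\le2\rho).$$

For $r\le s\le\rho$, the only step that can be longer than $s$ is $z$. By (17),
$$f_h(s)\le\varepsilon(1+s)\,\ell_h(\rho+|z|)\le C_Ds.$$
Lemma 9 and (10) therefore give
$$\kappa_h(s)\le(1+Cs^{-\eta})\,\kappa_h(2s)+C_Ds^{3-p}.$$
Iterate this from $s=r$ until the scale exceeds $\rho$. Since $p>3$, we obtain $\kappa_h(r)\le C_D(\lambda^{-1}+r^{3-p})$. Let $\rho\to\infty$ and use (10). ∎

**Lemma 14.** *Fix $\mu\in\mathcal M$, a finite set $F\subset\Gamma$ and $\theta>0$. For all large $D$ the following holds. If $0\le g\le\bar g$, $g(e)=1$ and $|P_\mu g-g|\le1/D$ on $\Gamma\cap B_D$, then $|g-V_\mu|\le\theta$ on $F$.*

*Proof.* A sequence of counterexamples with $D\to\infty$ has a pointwise convergent subsequence. Its limit is harmonic, because $\mu$ has finite support. So the limit equals $V_\mu$, a contradiction. ∎

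### 6.3 The induction

Write $V_k=V_{\mu_k}$. For large $r$ we have $f_{V_0}(r)=0$. Lemma 9 and (10) then give $\kappa_{V_0}(r)\le(1+Cr^{-\eta})\kappa_{V_0}(2r)$. Hence $m_{V_0}(r)\ge cr^p$ for large $r$.

Since $p>3$, comparison with Lemma 13 yields a point $x_*\in\Gamma$ such that
$$V_0(x_*)\ge V_{\mu_0^{\rho,1}}(x_*)+3\quad\text{for all large }\rho.\tag{18}$$

Put $D_1=1$. Once $\mu_k$ is defined, choose $D_{k+2}\ge k+2$ by Lemma 14, applied to
$$\mu=\mu_k,\qquad F=\{x_*\}\cup(\Gamma\cap B_k),\qquad\theta=2^{-k}.$$
With $C_D$ from Lemma 13, set
$$A_D=5(1+D)C_D+C_*\max_{B_{D+\sqrt d}}\bar g.$$

For $k\ge1$, define $\mu_k=\mu_{k-1}^{\rho_k,D_k}=\mu_{k-1}+\varepsilon_k\pi_{z_k}$. At this stage $D_k$ and $D_{k+1}$ are already fixed. Take $\rho_k$ so large that:

1. $\mu_k\in\mathcal M$, $\ \operatorname{supp}\mu_k\subset B_{|z_k|}$, and $|z_k|\ge\max(r_0,D_{k+1})$;
2. $\varepsilon_k|z_k|^2+\varepsilon_k|z_k|^{p-1}/\omega(|z_k|)\le2^{-k}$;
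3. $\varepsilon_k|z_k|^2\le1/(2DA_D)$ for both $D=D_k$ and $D=D_{k+1}$;
4. if $k=1$, then (18) holds; if $k\ge2$, then $\ell_{V_k}(2|z_{k-1}|)\le5C_{D_k}|z_{k-1}|^2$.

The last requirement can be met by Lemma 13.

Fix $k\ge0$, and write $D=D_{k+2}$ and $g=V_{k+2}$. For $x\in\Gamma\cap B_D$,
$$g(x)-P_{\mu_k}g(x)=\sum_{i=k+1}^{k+2}\varepsilon_i\Big(g(x+z_i)-\sum_{y\in Q}\nu_{z_i}(y)g(x+y)\Big).$$
By (17), $g(x+z_{k+2})=0$. By (17) and requirements 1 and 4,
$$g(x+z_{k+1})\le5(1+D)C_D|z_{k+1}|^2.$$
Using requirement 3, we get
$$|g(x)-P_{\mu_k}g(x)|\le A_D\big(\varepsilon_{k+1}|z_{k+1}|^2+\varepsilon_{k+2}|z_{k+2}|^2\big)\le1/D.$$
By the choice of $D_{k+2}$,
$$|V_{k+2}-V_k|\le2^{-k}\quad\text{on }\{x_*\}\cup(\Gamma\cap B_k).$$
Thus $V_{2k}\to h_0$ and $V_{2k+1}\to h_1$ pointwise. We have $h_0(e)=h_1(e)=1$, while (18) gives $h_0(x_*)-h_1(x_*)\ge3-2=1$.

By requirement 2, $\mu_k$ converges in total variation to a law $\mu\ge\mu_0/2$ with $\mathbf E[|X|^{p-1}/\omega(|X|)]<\infty$. The uniform bound on moments of order $2+\eta$ preserves the mean and covariance. The inequality $\mu\ge\mu_0/2$ gives (A), irreducibility and strong aperiodicity.

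By (17), for each $x$ only finitely many of the points $x+z_k$ lie in $K$. The equations $P_{\mu_k}V_k(x)=V_k(x)$ therefore involve a fixed finite set of points, and they pass to the limit. So $h_0$ and $h_1$ are harmonic for $\mu$. They are not proportional, and they are strictly positive by irreducibility. ∎

## 7. Proof of Theorem 3

By Theorem 1, it suffices to show that the Martin kernels are pointwise bounded and that their limit points are harmonic. This needs only a lower bound on $G$. Fix $\varepsilon>0$.

*Step 1: escape in a cone.* Let $K'\ni e$ be an open convex cone of exponent $p'$, and let $U\subset K\cap K'$ be a closed ball centred at $e$. We claim that there are $j\in\mathbb N$ and $A'$ such that, for large $r$,
$$\mathbf P_{je}\big(S\text{ hits }rU\text{ before leaving }K'\cap B_{A'r}\big)\ge r^{-p'-\varepsilon}.\tag{19}$$
The same holds for the reversed walk, whose step is $-X$.

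We use the following consequence of the heat kernel asymptotics in cones ([2]; see also [4, Lemma 18]). For $L\ge1$, Brownian motion started anywhere in $U$ survives in $K'$ until time $L^2$, and is then in the interior of $LU$, with probability at least $cL^{-p'}$.

Fix $L>1$ with $c/4\ge L^{-\varepsilon/2}$. For large $A'$, the paths that also stay in the interior of $B_{A'}$ carry probability at least $cL^{-p'}/2$. By Donsker's theorem, for $r\ge j$ with $j$ large, the walk passes from any point of $rU$ to $LrU$ within $K'\cap B_{A'r}$ with probability at least $L^{-p'-\varepsilon/2}$. Iterating proves (19), since a final step with ratio in $[1,L]$ costs only a constant.

*Step 2: interior points.* Fix $\theta>0$ and put $\Omega_r=\{x\in\Gamma:|x|\le r/\theta,\ \delta(x)\ge\theta r\}$. We claim that, for large $r$,
$$G(x,y)\ge c_\theta r^{2-d},\qquad x,y\in\Omega_r.\tag{20}$$
Let $t>0$ be small, $|x'-y|\le\sqrt t\,r$ and $tr^2\le k\le2tr^2$. The local central limit theorem gives $\mathbf P_{x'}(S_k=y)\ge ck^{-d/2}$. Split the path at time $\lfloor k/2\rfloor$ and reverse its second half. Kolmogorov's inequality on one half and the local bound on the other give
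$$\mathbf P_{x'}(S_k=y,\ \tau\le k)\le Ct\theta^{-2}k^{-d/2}.$$
For small fixed $t$, summing over $k$ yields $G(x',y)\ge c_\theta r^{2-d}$. By Donsker's theorem, the walk from $x$ reaches such a point $x'$ before $\tau$ with probability bounded below. This proves (20).

*Step 3: boundary points.* Let $\sigma\in\partial K$ be a unit vector. Dirichlet eigenvalues converge under increasing exhaustion of a domain. So there is an open convex cone $K'\ni e$, of exponent less than $q+\varepsilon$, with $\overline{K'}\setminus\{0\}\subset K_\sigma$.

By compactness, there is $t>0$ such that $\sigma'+tv\in K$ for all unit vectors $v\in\overline{K'}$ and all $\sigma'$ near $\sigma$. By convexity,
$$y+(K'\cap B_{tr})\subset K$$
whenever $y\in\Gamma$, $r=|y|$, and $y/r$ is near $\sigma$.

By Lemma 5, for large $r$ the reversed walk passes from $y$ to $y+je$ in $K$ with probability bounded below. By (19), it then reaches $y+(tr/A')U$ in $K$ with probability at least $cr^{-q-2\varepsilon}$.

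Finitely many such neighbourhoods cover $\partial K\cap\mathbb S^{d-1}$. For small $\theta$, all the target points lie in $\Omega_r$, and so does $y$ itself if $y/r$ is in none of the neighbourhoods. Thus, from every large $y\in\Gamma$, the reversed walk hits $\Omega_{|y|}$ before leaving $K$ with probability at least $c|y|^{-q-2\varepsilon}$.

*Step 4: conclusion.* Combine (19) for $K'=K$ with (20) and Step 3, using the strong Markov property for both walks. For large $|y|$ this gives
$$G(e,y)\ge c|y|^{-(p+q+d-2)-3\varepsilon}.$$
By Lemma 4 and the local central limit theorem,
$$G(y,y)\le1+C\sum_{k\ge1}k^{-d/2}\min\big(1,(1+|y|)/\sqrt k\big)\le C\log(2+|y|).$$
Choose $\varepsilon$ small. Then the probability $G(e,y)/G(y,y)$ of hitting $y$ from $e$ is at least $|y|^{-s}$ outside a finite set $F$.

For $y\notin F$, the kernel $g_y=G(\cdot,y)/G(e,y)$ is superharmonic and equals $1$ at $e$. Hence $g_y(x)\le|x|^s$ for $x\notin F$. On $F$ the kernel is harmonic, so stopping at the exit from $F$ bounds it there, uniformly in $y$.

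Since $\mathbf E|X|^s<\infty$, dominated convergence shows that every limit point of $g_y$ as $|y|\to\infty$ is harmonic. As $s>\max(p,2)$, Theorem 1 identifies it with $V/V(e)$. ∎

## References

1. M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, *Comm. Pure Appl. Math.* 40 (1987).
2. R. Bañuelos and R. G. Smits, Brownian motion in cones, *Probab. Theory Related Fields* 108 (1997).
3. A. Bouaziz, S. Mustapha and M. Sifi, Discrete harmonic functions on an orthant in $\mathbb Z^d$, *Electron. Commun. Probab.* 20 (2015).
4. D. Denisov and V. Wachtel, Random walks in cones, *Ann. Probab.* 43 (2015), 992–1044.
5. D. Denisov and V. Wachtel, Alternative constructions of a harmonic function for a random walk in a cone, *Electron. J. Probab.* 24 (2019), no. 92.
6. D. Denisov and V. Wachtel, Random walks in cones revisited, *Ann. Inst. Henri Poincaré Probab. Stat.* 60 (2024); arXiv:2112.10244.
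7. J. Duraj, K. Raschel, P. Tarrago and V. Wachtel, Martin boundary of random walks in convex cones, *Ann. H. Lebesgue* 5 (2022), 559–609. Numbering follows arXiv:2003.03647.
8. E. B. Dynkin, Boundary theory of Markov processes (the discrete case), *Russian Math. Surveys* 24 (1969).
9. I. Ignatiouk-Robert, Harmonic functions of random walks in a semigroup via ladder heights, *J. Theoret. Probab.* 34 (2021); arXiv:1803.05682.
10. S. Mustapha and M. Sifi, Discrete harmonic functions in Lipschitz domains, *Electron. Commun. Probab.* 24 (2019); arXiv:1901.00637.
11. F. Spitzer, *Principles of Random Walk*, 2nd ed., Springer, 1976.
12. J. A. Williamson, Random walks and Riesz kernels, *Pacific J. Math.* 25 (1968).
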